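\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}_n}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\MO}{MO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Schatten class Bergman commutators]{A short proof of the Schatten class
criterion for Bergman commutators on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Zhu, Xia and Isralowitz says that for
$\frac{2n}{n+1+\gamma}<p<\infty$, the commutator $[M_f,P_\gamma]$ with the
weighted Bergman projection of the unit ball lies in the Schatten class $S_p$
exactly when the mean oscillation $\MO_\gamma(f)$ is $p$-integrable against
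the invariant measure. We give a short, self-contained proof. Necessity,
whose hardest case was $p<1$, is obtained for all $p$ at once from a Neumann
series and an average over the M\"obius group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be the unit ball of $\C^n$, with normalized volume measure $dv$, and
write $z\cdot w=\sum_j z_j\overline{w_j}$. Fix $\gamma>-1$ and put
$\sigma=n+1+\gamma$. We use the measures
\[
 d\tau(z)=(1-|z|^2)^{-n-1}\,dv(z),\qquad
 dv_\gamma(z)=c_\gamma(1-|z|^2)^{\sigma}\,d\tau(z),
\]
where $c_\gamma$ makes $v_\gamma$ a probability measure. Norms and inner
products of functions refer to $L^2=L^2(\B,dv_\gamma)$ unless they carry a
subscript. The holomorphic functions in $L^2$ form the Bergman space $L^2_a$,
whose normalized reproducing kernels are
\[
 k_z(w)=\frac{(1-|z|^2)^{\sigma/2}}{(1-w\cdot z)^{\sigma}}.
\]
Let $P_\gamma$ be the orthogonal projection of $L^2$ onto $L^2_a$.

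For $f\in L^2$, the commutator $[M_f,P_\gamma]u=fP_\gamma u-P_\gamma(fu)$ is
defined on the dense subspace $\{u\in L^\infty:P_\gamma u\in L^\infty\}$, and
the Hankel operator $H_fu=(I-P_\gamma)(fu)$ is defined on the bounded
functions in $L^2_a$. We say that such an operator belongs to $S_p$ if it
extends to a compact operator $T$ whose singular values satisfy
$\|T\|_{S_p}^p=\sum_k s_k(T)^p<\infty$. The mean oscillation of $f$ is
\[
 \MO_\gamma(f)(z)=\bigl(\|fk_z\|^2-|\langle fk_z,k_z\rangle|^2\bigr)^{1/2}
 =\min_{\lambda\in\C}\|(f-\lambda)k_z\|.
\]

The following theorem is due to Zhu \cite{Z1} for $p\ge2$, to Xia
\cite{X1,X2} for $1\le p<2$, and to Isralowitz \cite{I} for $p<1$. The lower
bound on $p$ cannot be removed, since for $p\le 2n/\sigma$ only constant
functions have $\MO_\gamma(f)\in L^p(\B,d\tau)$; see \cite{I}.

\begin{thm}\label{main}
Let $f\in L^2$ and $\frac{2n}{n+1+\gamma}<p<\infty$. Then
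$[M_f,P_\gamma]\in S_p$ if and only if $\MO_\gamma(f)\in L^p(\B,d\tau)$.
Moreover, $\|[M_f,P_\gamma]\|_{S_p}$ and $\|\MO_\gamma(f)\|_{L^p(d\tau)}$ are
comparable, with constants depending only on $n$, $\gamma$ and $p$.
\end{thm}

Our purpose is to give a short proof of the whole theorem. The difficulty is
necessity when $p<1$, because the diagonal of a matrix is then not controlled
by its $S_p$ quasi-norm. The usual remedy, which goes back to Semmes \cite{S}
and Luecking \cite{L1}, is to compress the operator to a sparse set of points
and subtract the off-diagonal part in $S_p$. In \cite{I} this requires a tree
decomposition of the ball, a reverse Cauchy--Schwarz inequality, a coloring
of the tree with a controlled number of colors, and counting estimates for
chains of cells. Pau's later extension to all $p>0$ \cite{P} uses \cite{I}
for this step.

We never estimate an off-diagonal part in $S_p$. If $H_f$ is tested against
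functionals that annihilate holomorphic functions, then each row of the
resulting matrix is controlled by its own diagonal entry. The matrix is
therefore a \emph{product} $\Delta(I+E)$, where $\Delta$ is the diagonal
matrix of local oscillations of $f$ and $\|E\|\le\frac12$ in operator norm.
Inverting $I+E$ bounds $\Delta$ in every $S_p$. The passage from local
oscillation to $\MO_\gamma(f)$ is then a triangle inequality on the M\"obius
group.

Section 2 collects standard facts about the ball. Section 3 contains the
passage from local to global oscillation, and Section 4 contains the
factorization. The theorem is proved in Section 5, and Section 6 records what
the argument gives below the cut-off.

Several ingredients come from earlier work. Local distance to holomorphic
functions was introduced by Luecking \cite{L2}. Test functions like those of
Lemma \ref{test} were used on Fock spaces for $p<1$ by Hu and Virtanen
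\cite{HV}, following Fang and Xia \cite{FX}, together with the subtraction
argument. Inverting $I+E$ is the familiar way to show that sparse sequences
are interpolating \cite{R}. Closest to Lemma \ref{factor} is the recent
preprint \cite{LWX}, which compares the individual approximation numbers of
Hankel operators on Fock spaces with those of diagonal operators and also
treats planar Bergman spaces. We claim no priority for that principle. The
case $b=\sigma$ of Lemma \ref{global} is essentially contained in
\cite[Theorem 2]{P}, where it is proved by lattice sums along geodesics. We
replace those sums by the translation argument used for Poincar\'e
inequalities on groups, as in \cite{CS}. Finally, sufficiency for $p\le2$ is
the known trace argument \cite{X2}, and for $p>2$ we shorten an argument of
\cite{P}. None of these results is used in the proof.

\section{The Bergman metric and the M\"obius group}

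We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n,\gamma,p$
and other fixed exponents, and $A\approx B$ if also $B\lesssim A$. The facts
preceding Lemma \ref{haar} can be found in \cite[Chapter 1]{Z2}.

Let $G$ be the automorphism group of $\B$, and let $\varphi_z\in G$ be the
involution exchanging $0$ and $z$. Every element of $G$ has the form
$\varphi_zU$ with $U$ unitary. The group preserves $\tau$ and the Bergman
distance $d(z,w)=\tanh^{-1}|\varphi_z(w)|$, and any two points are joined by
a geodesic. The open ball $D(z,r)$ for this distance has
$\tau(D(z,r))=\sinh^{2n}r$. We abbreviate $D_z=D(z,1)$. Put
\[
 \rho(z,w)=\frac{(1-|z|^2)^{1/2}(1-|w|^2)^{1/2}}{|1-w\cdot z|}
 =\frac1{\cosh d(z,w)}\approx e^{-d(z,w)}.
\]
Thus $\rho(z,w)$ changes by at most a bounded factor when $w$ moves within a
ball of radius $1$, and so does $1-|w|^2=\rho(0,w)^2$. Also
\begin{equation}\label{kernel}
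 |k_z(w)|=\frac{\rho(z,w)^\sigma}{(1-|w|^2)^{\sigma/2}},\qquad
 |\langle k_z,k_w\rangle|=\rho(z,w)^\sigma .
\end{equation}
We need the Forelli--Rudin estimate \cite[Theorem 1.12]{Z2}: if
$n<\alpha<\beta$, then
\begin{equation}\label{FR}
 \int_{\B}\frac{(1-|w|^2)^\alpha}{|1-w\cdot z|^\beta}\,d\tau(w)
 \lesssim(1-|z|^2)^{\alpha-\beta}.
\end{equation}

\begin{lem}\label{haar}
Haar measure $dg$ on $G$ can be normalized so that
\[
 \int_GF(gx)\,dg=\int_{\B}F\,d\tau
\]
for every $x\in\B$ and every Borel function $F\ge0$.
\end{lem}

\begin{proof}
The image of a left Haar measure under $g\mapsto g0$ is an invariant Radon
measure on $\B$, hence a multiple of $\tau$. This settles $x=0$. The modular
function of $G$ equals $1$ on the compact unitary group and on every
involution, so it equals $1$ on $G$. Hence $dg$ is also right invariant, and
we may replace $g$ by $g\varphi_x$.
\end{proof}

\section{Localization of the condition
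\texorpdfstring{$\MO_\gamma(f)\in L^p(\B,d\tau)$}{MO(f) in Lp}}

Let $L^2(D_z)$ be the $L^2$ space of the probability measure
$d\tau/\tau(D_z)$ on $D_z$, with inner product
$\langle\cdot,\cdot\rangle_{D_z}$. For $f\in L^2$ and $b>0$ define
\begin{gather*}
 \hat f(z)=\langle f,1\rangle_{D_z},\qquad V(z)=\|f-\hat f(z)\|_{D_z},\\
 W_b(z)=\Bigl(\int_{\B}|f(w)-\hat f(z)|^2\rho(z,w)^{2b}\,d\tau(w)\Bigr)^{1/2}.
\end{gather*}
The local oscillation $V$ is continuous, by dominated convergence. Since
$|k_z|^2dv_\gamma=c_\gamma\rho(z,\cdot)^{2\sigma}d\tau$, we have
\begin{equation}\label{sandwich}
 V\lesssim\MO_\gamma(f)\lesssim W_\sigma .
\end{equation}

\begin{lem}\label{global}
Let $0<p<\infty$ and $q=\min\{p,2\}$. If $qb>2n$, then
\[
 \|W_b\|_{L^p(d\tau)}\lesssim\|V\|_{L^p(d\tau)}.
\]
\end{lem}

\begin{proof}
If $d(z,w)\le1$, then $D_z\cap D_w$ contains the ball of radius $\frac12$
about the midpoint of $z$ and $w$. Averaging
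$|\hat f(z)-\hat f(w)|\le|f-\hat f(z)|+|f-\hat f(w)|$ over that ball gives
$|\hat f(z)-\hat f(w)|\lesssim V(z)+V(w)$.

Given $x\in\B$, choose points $0=y_0,\dots,y_m=x$ with $d(y_{i-1},y_i)\le1$
and $m\le d(0,x)+1$. For $g\in G$, telescoping along $gy_0,\dots,gy_m$ yields
\[
 F_x(g):=\|f-\hat f(g0)\|_{D_{gx}}
 \le V(gx)+|\hat f(gx)-\hat f(g0)|\lesssim\sum_{i=0}^mV(gy_i).
\]
By Lemma \ref{haar}, each function $g\mapsto V(gy_i)$ has $L^p(G)$ quasi-norm
$\|V\|_{L^p(d\tau)}$. As $(\sum_{i=0}^m t_i)^p\le(m+1)^p\sum_{i=0}^m t_i^p$
for $t_i\ge0$, we get
\begin{equation}\label{growth}
 \|F_x\|_{L^p(G)}\lesssim(2+d(0,x))^{1+1/p}\,\|V\|_{L^p(d\tau)}.
\end{equation}

Now let $\{x_j\}$ be a maximal set of points at mutual distance at least $1$,
and put $d_j=d(0,x_j)$. For each $g$ the balls $D_{gx_j}$ cover $\B$, and
$\rho(g0,\cdot)\approx e^{-d_j}$ on $D_{gx_j}$. Since $q\le2$,
\[
 W_b(g0)^q\lesssim\Bigl(\sum_je^{-2bd_j}F_{x_j}(g)^2\Bigr)^{q/2}
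 \le\sum_je^{-qbd_j}F_{x_j}(g)^q .
\]
The triangle inequality in $L^{p/q}(G)$, Lemma \ref{haar} and \eqref{growth}
give
\[
 \|W_b\|_{L^p(d\tau)}^q\lesssim
 \|V\|_{L^p(d\tau)}^q\sum_j(2+d_j)^{q+q/p}e^{-qbd_j}.
\]
The balls $D(x_j,\frac12)$ are disjoint, so $O(e^{2nk})$ indices satisfy
$d_j\le k$. The series therefore converges when $qb>2n$.
\end{proof}

\section{The factorization lemma}

In this section $f\in L^2$ is real valued. We first construct the test
functions.

\begin{lem}\label{test}
For each $z\in\B$ there is $\psi_z\in L^2(D_z)$, orthogonal to all
holomorphic functions in $L^2(D_z)$, such that $\|\psi_z\|_{D_z}\le\sqrt3$
and $\langle f,\psi_z\rangle_{D_z}=V(z)$.
\end{lem}

\begin{proof}
If $V(z)=0$, take $\psi_z=0$. Otherwise write $f-\hat f(z)=h+\psi$ in
$L^2(D_z)$, where $h$ is holomorphic and $\psi$ is orthogonal to the
holomorphic functions. The mean of an integrable holomorphic function over
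$D_z$ is its value at $z$, as one sees by composing with $\varphi_z$. Now $h$
has mean zero, so $h(z)=0$, and so $h^2$ has mean zero too. Hence $\re h$ and
$\im h$ have equal norms. Since $f$ is real, $\im h=-\im\psi$, and therefore
\[
 V(z)^2=2\|\im h\|_{D_z}^2+\|\psi\|_{D_z}^2\le3\|\psi\|_{D_z}^2 .
\]
Take $\psi_z=V(z)\psi/\|\psi\|_{D_z}^2$.
\end{proof}

Call the points $z_1,\dots,z_N$ \emph{$R$-separated} if $d(z_i,z_j)\ge R$ for
$i\ne j$. When $R\ge2$, the balls $D_{z_j}$ are then disjoint. From now on we
fix
\[
 b=(n+\sigma)/2,\qquad\text{so that}\quad n<b<\sigma .
\]

\begin{lem}\label{schur}
Let $z_1,\dots,z_N$ be $R$-separated, with $R\ge2$. Let $\Gamma$ be the
matrix with zero diagonal and entries $\Gamma_{ji}=\rho(z_j,z_i)^\sigma$ for
$i\ne j$. Then $\|\Gamma\|\lesssim e^{-(\sigma-b)R}$.
\end{lem}

\begin{proof}
Put $\kappa(z)=(1-|z|^2)^{n/2}$. By the disjointness of the balls $D_{z_i}$,
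and by \eqref{FR} with $\alpha=(n+b)/2$ and $\beta=b$,
\[
 \sum_i\Gamma_{ji}\kappa(z_i)
 \lesssim e^{-(\sigma-b)R}\int_{\B}\rho(z_j,w)^b\kappa(w)\,d\tau(w)
 \lesssim e^{-(\sigma-b)R}\kappa(z_j).
\]
Since $\Gamma$ is symmetric, Schur's test applies.
\end{proof}

\begin{lem}\label{factor}
There is $R\ge2$, depending only on $n$ and $\gamma$, with the following
property. If $H_f$ is bounded and $z_1,\dots,z_N$ are $R$-separated, then
\[
 \Delta:=\diag\bigl(V(z_1),\dots,V(z_N)\bigr)=XH_fY
\]
for some $X:L^2\to\C^N$ and $Y:\C^N\to L^2_a$ with $\|X\|,\|Y\|\lesssim1$.
\end{lem}

\begin{proof}
Let $R\ge2$; the implied constants below do not depend on $R$ or $N$. Define
\[
 (Xu)_j=\langle u/k_{z_j},\psi_{z_j}\rangle_{D_{z_j}},\qquad
 Y_0\xi=\sum_i\xi_ik_{z_i}.
\]
By \eqref{kernel}, $|(Xu)_j|^2\lesssim\int_{D_{z_j}}|u|^2\,dv_\gamma$. The
balls are disjoint, so $\|X\|\lesssim1$. Applying \eqref{kernel} to the Gram
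matrix of the $k_{z_i}$ gives $\|Y_0\|^2\le1+\|\Gamma\|\lesssim1$.

The kernels have no zeros, so $X$ annihilates $L^2_a$. Since $H_fk_{z_i}$
differs from $(f-\hat f(z_j))k_{z_i}$ by an element of $L^2_a$, the entries
of the matrix $XH_fY_0$ are
\[
 (XH_fY_0)_{ji}=
 \Bigl\langle\bigl(f-\hat f(z_j)\bigr)\frac{k_{z_i}}{k_{z_j}},\,
 \psi_{z_j}\Bigr\rangle_{D_{z_j}}.
\]
For $i=j$ this equals $V(z_j)$. For $i\ne j$, \eqref{kernel} shows that
$|k_{z_i}/k_{z_j}|\lesssim\Gamma_{ji}$ on $D_{z_j}$, so the entry has modulus
$\lesssim V(z_j)\Gamma_{ji}$ by the Cauchy--Schwarz inequality. Hence
\[
 XH_fY_0=\Delta(I+E),\qquad |E_{ji}|\lesssim\Gamma_{ji},
\]
where we take the $j$th row of $E$ to be zero if $V(z_j)=0$. By Lemma
\ref{schur} we can fix $R$ so large that $\|E\|\le\frac12$. Now take
$Y=Y_0(I+E)^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume that $f$ is real, because
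$[M_f,P_\gamma]^*=-[M_{\bar f},P_\gamma]$ and
\[
 \MO_\gamma(f)^2=\MO_\gamma(\re f)^2+\MO_\gamma(\im f)^2 .
\]
For real $f$, the operator $H_f$ is the restriction of the commutator to
$L^2_a$, and $[M_f,P_\gamma]=H_fP_\gamma-(H_fP_\gamma)^*$ whenever $H_f$ is
bounded. So it suffices to prove the theorem with $H_f$ in place of
$[M_f,P_\gamma]$.

\medskip\noindent\textbf{Necessity.}
Suppose that $H_f\in S_p$. Take $R$ from Lemma \ref{factor}, and let
$K\subset\B$ be compact. Choose points successively, letting $z_j$ maximize
$V$ on the compact set $K\setminus\bigcup_{i<j}D(z_i,R)$. These points are
$R$-separated, so after finitely many steps the balls $D(z_j,R)$ cover $K$.
If $z\in K$ and $D(z_j,R)$ is the first ball containing $z$, then
$V(z)\le V(z_j)$. By Lemma \ref{factor},
\[
 \int_KV^p\,d\tau\le\tau(D(0,R))\sum_jV(z_j)^p
 \lesssim\|XH_fY\|_{S_p}^p\lesssim\|H_f\|_{S_p}^p .
\]
Since $K$ is arbitrary,
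\begin{equation}\label{local}
 \|V\|_{L^p(d\tau)}\lesssim\|H_f\|_{S_p}.
\end{equation}
We have $p\sigma>2n$ by hypothesis, and $2\sigma>2n$ because $\gamma>-1$. So
Lemma \ref{global} applies to $W_\sigma$, and \eqref{sandwich} gives
\[
 \|\MO_\gamma(f)\|_{L^p(d\tau)}\lesssim\|W_\sigma\|_{L^p(d\tau)}
 \lesssim\|V\|_{L^p(d\tau)}\lesssim\|H_f\|_{S_p}.
\]

\medskip\noindent\textbf{Sufficiency.}
Suppose that $\MO_\gamma(f)\in L^p(\B,d\tau)$. It is enough to prove
$\|H_f\|_{S_p}\lesssim\|\MO_\gamma(f)\|_{L^p(d\tau)}$ for bounded $f$.
Indeed, the truncations $f_m=\max\{-m,\min\{f,m\}\}$ satisfy
$\MO_\gamma(f_m)\le\MO_\gamma(f)$, and $H_{f_m}u\to H_fu$ for bounded
$u\in L^2_a$. The estimate for $f_m$ then passes to the limit, since closed
balls of $S_p$ are closed under strong convergence.

Let $p\le2$. For all $\lambda$ we have
$H_fk_z=(I-P_\gamma)((f-\lambda)k_z)$, so $\|H_fk_z\|\le\MO_\gamma(f)(z)$. A
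positive operator $S$ on $L^2_a$ satisfies
$\tr S=c_\gamma\int\langle Sk_z,k_z\rangle\,d\tau(z)$, by Parseval's identity
and the reproducing property. Taking $S=(H_f^*H_f)^{p/2}$ and applying
Jensen's inequality to the spectral measure of $H_f^*H_f$, we obtain
\[
 \|H_f\|_{S_p}^p\le c_\gamma\int_{\B}\|H_fk_z\|^p\,d\tau(z)
 \le c_\gamma\int_{\B}\MO_\gamma(f)^p\,d\tau .
\]
This completes the proof for $p\le2$, and in particular in the range treated
in \cite{I}.

Let $p>2$. Given $u\in L^2_a$, put $h=P_{\gamma+b}(\hat fu)$. The reproducing
formula for the weight $\gamma+b$ gives
\[
 f(w)u(w)-h(w)=\int_{\B}
 \frac{(f(w)-\hat f(z))\,u(z)}{(1-w\cdot z)^{\sigma+b}}\,dv_{\gamma+b}(z).
\]
By the Cauchy--Schwarz inequality, and by \eqref{FR} with $\alpha=\sigma+b$
and $\beta=2\sigma$,
\[
 |f(w)u(w)-h(w)|^2\lesssim(1-|w|^2)^{b-\sigma}\int_{\B}
 \frac{|f(w)-\hat f(z)|^2|u(z)|^2}{|1-w\cdot z|^{2b}}\,dv_{\gamma+b}(z).
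\]
Integration against $dv_\gamma(w)$ yields
$\|fu-h\|^2\lesssim\int W_b^2|u|^2\,dv_\gamma$. The right side is finite
because $f$ is bounded and $b>n$. Hence $h\in L^2_a$ and
$\|H_fu\|\le\|fu-h\|$. If $\{u_i\}$ is orthonormal in $L^2_a$, then
$\sum_i|u_i(z)|^2\le(1-|z|^2)^{-\sigma}$, so Jensen's inequality gives
\[
 \sum_i\|H_fu_i\|^p\lesssim\sum_i\int_{\B}W_b^p|u_i|^2\,dv_\gamma
 \lesssim\int_{\B}W_b^p\,d\tau\lesssim\int_{\B}\MO_\gamma(f)^p\,d\tau .
\]
The last step uses Lemma \ref{global}, which applies as $2b>2n$, and
\eqref{sandwich}. Thus $H_f$ sends orthonormal sequences to null sequences,
and so it is compact. Taking the $u_i$ to be eigenvectors of $H_f^*H_f$
finishes the proof. \qed

\section{The range
\texorpdfstring{$0<p\le\frac{2n}{n+1+\gamma}$}{below the cut-off}}

The hypothesis $p>2n/\sigma$ entered only through the convergence of the
series in Lemma \ref{global}. In particular, \eqref{local} holds for every
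$p>0$. Splitting $f$ into real and imaginary parts, we have proved the
following.

\begin{thm}\label{below}
If $f\in L^2$, $0<p<\infty$ and $[M_f,P_\gamma]\in S_p$, then
\[
 \|V\|_{L^p(d\tau)}\lesssim\|[M_f,P_\gamma]\|_{S_p}.
\]
\end{thm}

This is the necessity half of the local criterion conjectured by Zhu
\cite{Z1} and, for small $p$, by Isralowitz \cite{I}. That criterion was
established by Pau \cite[Theorem 1]{P}, who derived necessity below the
cut-off from Theorem \ref{main} by changing the weight. The argument above
gives it directly. For the converse of Theorem \ref{below} below the cut-off,
we refer to \cite{P}.

\end{document}
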